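\documentclass{scrartcl}
\usepackage[margin=2cm,bottom=1cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}

\begin{document}
\title{A Short Proof of the Limit Theorem for Brownian Motion with Limited Time Below a Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada and Schickentanz \cite{AS22} identified the limit, as $T\to\infty$, of a Brownian motion started at $y\in\R$ and conditioned to be negative for at most one unit of time during $[0,T]$. We give a short proof of their theorem which uses only the Markov property, the reflection principle, the arcsine law and the transition densities of the three-dimensional Bessel process. It treats all starting points together, gives convergence in total variation on bounded time intervals, and also yields the law of the occupation time of the limit.
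\end{abstract}

\section{Introduction}
A Brownian motion that is forbidden to enter the negative half-line becomes a three-dimensional Bessel process, as has been known since the work of Doob \cite{Doo57}. One can soften this constraint by granting the path a fixed budget of time below~$0$. For a Brownian motion $B$ started at $y\in\R$, put
$$\Gamma_T:=\int_0^T\1_{\{B_t<0\}}\,\D t,\quad T\in[0,\infty].$$
The law of $B$ given $\Gamma_T\le1$ has a limit for $T\to\infty$. The limiting path follows a Brownian bridge from $y$ to $0$, conditioned to respect the budget, up to a random time $g$, and then escapes to infinity as a three-dimensional Bessel process. If $y>0$, it may also avoid $0$ altogether.

This was proved for $y=0$ by Benjamini and Berestycki \cite[Theorem~4]{BB11} and for all $y$ by Aurzada and Schickentanz \cite[Theorem~1]{AS22}. The proof in \cite{AS22} computes the occupation time distribution of a bridge from $y$ to $0$ and uses it to verify that the proposed law of $g$ has mass one. It then obtains the asymptotics of $\p(\Gamma_T\le1)$ from a formula of Tak\'acs, separately for each sign of $y$, and deduces that the last zero before $T$ converges in total variation. Finally, it shows that a long Brownian meander approaches a Bessel process and combines the two limits by a result on mixtures of kernels.

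The purpose of this note is to give a shorter argument. It is based on the following bound: \emph{whatever the starting point}, the probability of hitting $0$ before time $T$ and still having $\Gamma_T\le1$ is at most $1/\sqrt T$. We apply this bound after a fixed time $s$. It shows that the condition $\Gamma_T\le 1$ can be replaced by
$$\Gamma_s\le1\quad\text{and}\quad B_t>0\text{ for all }t\in[s,T]$$
at a cost of at most $\p(\Gamma_s\le1)/\sqrt{T-s}$. For large $s$, this is a small multiple of the relevant order $1/\sqrt T$. For fixed $s$, the new condition is handled by the reflection principle. Since no mass is lost in this approximation, the law of $g$ is automatically normalized. We need neither the occupation time distribution of a bridge nor the meander.

Several ingredients come from earlier work. The measure $\W$ in Section~\ref{Sec4} is the positive part of the $\sigma$-finite measure of Najnudel, Roynette and Yor \cite{NRY09}, adapted to the starting point~$y$. For $y=0$, Lemma~\ref{lastzero} is contained in their Theorem~1.1.6. It is a form of the classical decomposition at the last zero combined with Imhof's relation \cite{Imh84}, and we include a direct proof. Conditioning on the path up to a fixed time is the usual first step in the theory of penalisations (see \cite{RVY06}), and the idea of reducing a constraint to the occurrence of one long excursion appears in \cite{BB11}. Limits of the same shape as in Proposition~\ref{main} are obtained in \cite[Section~1.2.5]{NRY09} and \cite{NN09} for general decreasing weights that stop changing after the last visit to a bounded interval. The weight $\1_{\{\Gamma_T\le1\}}$ lacks this property, and we do not use those theorems.

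The note is organized as follows. Section~\ref{Sec2} defines the limiting process and states the results. Section~\ref{Sec3} contains the uniform bound and the asymptotics of $\p(\Gamma_T\le u)$, and Section~\ref{Sec4} the decomposition at the last zero. The convergence is proved in Section~\ref{Sec5}, and the law of the occupation time is read off in Section~\ref{Sec6}.

\section{Main Results}
\label{Sec2}
We work on $\Omega:=\CC([0,\infty))$ with the topology of locally uniform convergence, the coordinate process $B$ and its natural filtration $(\FF_s)_{s\ge0}$. Under $\p_x$, the process $B$ is a Brownian motion started at $x$. We write $x^\pm:=\max\{\pm x,0\}$ and
$$p_t(x):=\frac1{\sqrt{2\pi t}}\,\e^{-\frac{x^2}{2t}},\qquad h(x,u):=x^++\int_0^up_t(x^-)\,\D t,\qquad x\in\R,\ t,u>0.$$
Fix $y\in\R$, and let $q(t)$ be the probability that a Brownian bridge of length $t$ from $y$ to $0$ is negative for at most one unit of time. The limiting process $X$ is built in three steps:
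\begin{enumerate}
\item Choose $g\ge0$ according to
\begin{equation}
\label{gLaw}
\p(g=0)=\frac{y^+}{h(y,1)},\qquad \p(g\in\D t)=\frac{q(t)p_t(y)}{2h(y,1)}\,\D t,\quad t>0.
\end{equation}
\item Given $g=t>0$, let $X$ on $[0,t]$ be a Brownian bridge from $y$ to $0$, conditioned to be negative for at most one unit of time. Let $(X_{t+r})_{r\ge0}$ be an independent three-dimensional Bessel process started at~$0$.
\item Given $g=0$, which requires $y>0$, let $X$ be a three-dimensional Bessel process started at $y$.
\end{enumerate}
This is the process of \cite{AS22}. Indeed, the three cases listed there for the law of $g$ follow from \eqref{gLaw} and
\begin{equation}
\label{hCases}
\sqrt{2\pi}\,h(y,u)=
\begin{cases}
\int_0^u\frac1{\sqrt t}\,\e^{-\frac{y^2}{2t}}\,\D t,& y\le0,\smallskip\\
\sqrt{2\pi}\,y+2\sqrt u,& y\ge0.
\end{cases}
\end{equation}
For $y=0$, one also inserts L\'evy's formula $q(t)=\min\{1,1/t\}$ (see \cite{Lev40}) to get the closed form $\p(g\le x)=\frac{\sqrt x}2$ for $x\le1$ and $\p(g\le x)=1-\frac1{2\sqrt x}$ for $x>1$. This formula plays no role in the proofs.

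\begin{thm}
\label{thm1}
Formula \eqref{gLaw} defines a probability distribution on $[0,\infty)$. For every $r>0$, we have
\begin{equation}
\label{TV}
\lim_{T\to\infty}\sup_{A\in\FF_r}\big|\p_y(A\mid\Gamma_T\le1)-\p(X\in A)\big|=0.
\end{equation}
In particular, $\p_y(\,\cdot\mid\Gamma_T\le1)$ converges weakly in $\CC([0,\infty))$ to the law of $X$ for $T\to\infty$.
\end{thm}

The same argument recovers Theorem~2 of \cite{AS22}, which concerns $\Gamma:=\int_0^\infty\1_{\{X_t<0\}}\,\D t$.

\begin{thm}
\label{thm2}
For $u\in[0,1]$, we have $\p(\Gamma\le u)=h(y,u)/h(y,1)$, where $h(y,0):=y^+$.
\end{thm}

\section{Asymptotics of the Condition}
\label{Sec3}
Let $\tau$ be the first zero of $B$. We begin by recalling the standard facts we need (see, e.g., \cite{RY99}). By the reflection principle,
\begin{equation}
\label{phi}
\varphi_T(x):=\p_x(B_t>0\text{ for all }t\in[0,T])=\sqrt{\frac2{\pi T}}\int_0^{x^+}\e^{-\frac{z^2}{2T}}\,\D z,
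\end{equation}
and $\p_x(B_T\in\D z,\tau<T)=p_T(|x|+|z|)\,\D z$. Computing the latter density by the strong Markov property instead gives
\begin{equation}
\label{passage}
\E_x\big[p_{T-\tau}(z);\,\tau<T\big]=p_T(|x|+|z|),\quad x,z\in\R,\ T>0.
\end{equation}
This holds for every $z$ because both sides are continuous in $z$ (at $z=0$ by monotone convergence). Finally, L\'evy's arcsine law states that
\begin{equation}
\label{arcsine}
a(r,v):=\p_0(\Gamma_r\le v)=\frac2\pi\arcsin\sqrt{\min\{v^+/r,1\}},\quad r>0,\ v\in\R.
\end{equation}

\begin{lem}
\label{bound}
Let $x\in\R$ and $u>0$.
\begin{enumerate}[(a)]
\item For $T>u$, we have $\p_x(\Gamma_T\le u)\le\varphi_T(x)+\sqrt{u/T}$.
\item For $T\to\infty$, we have $\sqrt{\pi T/2}\;\p_x(\Gamma_T\le u)\to h(x,u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T>u$. A path without zeros in $[0,T]$ satisfies $\Gamma_T\le u$ if and only if it is positive on $[0,T]$. Hence the strong Markov property at $\tau$ gives
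$$\sqrt T\,\big(\p_x(\Gamma_T\le u)-\varphi_T(x)\big)=\E_x[D_TH_T],$$
where
$$D_T:=\sqrt{\frac T{T-\tau}},\qquad H_T:=\sqrt{T-\tau}\;a(T-\tau,u-\Gamma_\tau)\qquad\text{on }\{\tau<T\},$$
and $D_T:=H_T:=0$ otherwise. By \eqref{passage} with $z=0$, we have $\E_xD_T=\sqrt{2\pi T}\,p_T(x)=\e^{-x^2/(2T)}\le1$. By \eqref{arcsine} and $\arcsin w\le\frac\pi2w$ for $w\in[0,1]$, we have $0\le H_T\le\sqrt u$. This proves (a).

Now let $T\to\infty$. Since $D_T\to1$ almost surely and $\E_xD_T\to1$, Scheff\'e's lemma gives $D_T\to1$ in $L^1$. Moreover, $H_T\to\frac2\pi\sqrt{(u-\Gamma_\tau)^+}$ almost surely and boundedly. Together with \eqref{phi}, this yields
$$\sqrt{\frac{\pi T}2}\;\p_x(\Gamma_T\le u)\to x^++\E_x\sqrt{\tfrac2\pi(u-\Gamma_\tau)^+}=x^++\int_0^u\E_x\big[p_{t-\Gamma_\tau}(0);\,\Gamma_\tau<t\big]\,\D t.$$
We have $\Gamma_\tau=0$ if $x\ge0$ and $\Gamma_\tau=\tau$ if $x<0$. So the last integrand equals $p_t(x^-)$ by \eqref{passage}, and (b) follows.
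\end{proof}

\section{Decomposition at the Last Zero}
\label{Sec4}
Next we describe the limiting process without its constraint. Let $R_x$ be the law of the three-dimensional Bessel process started at $x\ge0$. Let $Q_t$ be the law of a Brownian bridge of length $t$ from $y$ to $0$, followed by an independent process with law $R_0$. We define a measure on $\Omega$ by
\begin{equation}
\label{W}
\W:=y^+R_{y^+}+\frac12\int_0^\infty p_t(y)\,Q_t\,\D t.
\end{equation}
Let $\gamma:=\sup\{t\ge0:B_t=0\}$, with $\sup\emptyset:=0$. Then $\gamma=t$ almost surely under $Q_t$, and $\gamma=0$ almost surely under $R_x$. In particular, $\W$-almost every path has $\gamma<\infty$ and is positive after $\gamma$.

Three classical densities enter the next proof (see \cite[Sections~III.3 and~VI.3]{RY99}). For $z>0$, the density of $\tau$ under $\p_z$ is $f_z(t):=\frac ztp_t(z)$. Brownian motion killed on leaving $(0,\infty)$ has the transition density $k_t(x,z):=\1_{\{x,z>0\}}(p_t(z-x)-p_t(z+x))$. The three-dimensional Bessel process has the transition density $\frac zxk_t(x,z)$ from $x>0$ and $2zf_z(t)$ from $0$.

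\begin{lem}
\label{lastzero}
For $s>0$ and $A\in\FF_s$, we have $\W(A,\gamma<s)=\E_y[B_s^+;A]$.
\end{lem}
\begin{proof}
Both sides are finite measures carried by $\{B_0=y,B_s>0\}$. So it suffices to compare the densities of $(B_{t_1},\dots,B_{t_n})$ at $(x_1,\dots,x_n)$ for $0=t_0<\dots<t_n=s$. Put $x_0:=y$, $\Delta_i:=t_i-t_{i-1}$ and
$$L_j:=\prod_{1\le i<j}p_{\Delta_i}(x_i-x_{i-1}),\qquad K_j:=\prod_{j<i\le n}k_{\Delta_i}(x_{i-1},x_i).$$
We split both measures according to the position of the last zero in $[0,s]$.

The paths without a zero contribute $x_nK_0$ to both densities. On the left, this is because the factors $x_i/x_{i-1}$ in the Bessel densities telescope. (For $y\le0$, both contributions vanish.)

Now consider the paths whose last zero lies in $[t_{j-1},t_j)$, so that $x_j,\dots,x_n>0$. By the Markov property and the reflection principle, they contribute
$$L_j\;p_{\Delta_j}(|x_{j-1}|+x_j)\;x_nK_j$$
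on the right. On the left, we multiply the densities of the bridge and of the Bessel process, telescope again, and obtain
$$\frac12\int_{t_{j-1}}^{t_j}p_t(y)\cdot\frac{L_j\,p_{t-t_{j-1}}(x_{j-1})}{p_t(y)}\cdot2f_{x_j}(t_j-t)\,x_nK_j\,\D t
=L_j\;\E_{x_j}\big[p_{\Delta_j-\tau}(x_{j-1});\,\tau<\Delta_j\big]\;x_nK_j.$$
The two expressions agree by \eqref{passage}.
\end{proof}

\section{Proof of the Weak Convergence}
\label{Sec5}
We now carry out the approximation described in the introduction. Allowing a general budget $u$ costs nothing and will give Theorem~\ref{thm2}. For $u>0$, set
$$\nu_T(A):=\sqrt{\frac{\pi T}2}\;\p_y(A,\Gamma_T\le u),\qquad\mu(A):=\W(A,\Gamma_\infty\le u).$$

\begin{prop}
\label{main}
We have $\mu(\Omega)=h(y,u)$ and $\lim_{T\to\infty}\sup_{A\in\FF_r}|\nu_T(A)-\mu(A)|=0$ for every $r>0$.
\end{prop}
\begin{proof}
Let $s>0$, $A\in\FF_s$ and $T>s+u$. For $\Gamma_T\le u$ to hold, it is sufficient that $\Gamma_s\le u$ and $B>0$ on $[s,T]$, and it is necessary that $\Gamma_s\le u$ and $\Gamma_T-\Gamma_s\le u$. Therefore, the Markov property at time $s$ and Lemma~\ref{bound}(a) give
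\begin{equation}
\label{sandwich}
0\le\p_y(A,\Gamma_T\le u)-\E_y\big[\varphi_{T-s}(B_s);\,A,\Gamma_s\le u\big]\le\sqrt{\frac u{T-s}}\;\p_y(\Gamma_s\le u).
\end{equation}
By \eqref{phi} and dominated convergence, $\sqrt{\pi T/2}\,\varphi_{T-s}(B_s)\to B_s^+$ in $L^1(\p_y)$ for $T\to\infty$. Since $\Gamma_\infty=\Gamma_s$ holds $\W$-almost everywhere on $\{\gamma<s\}$, Lemma~\ref{lastzero} shows $\E_y[B_s^+;A,\Gamma_s\le u]=\mu(A,\gamma<s)$. Multiplying \eqref{sandwich} by $\sqrt{\pi T/2}$, we thus obtain
\begin{equation}
\label{key}
\limsup_{T\to\infty}\sup_{A\in\FF_s}\big|\nu_T(A)-\mu(A,\gamma<s)\big|\le\eps_s:=\sqrt{\frac{\pi u}2}\;\p_y(\Gamma_s\le u).
\end{equation}
Lemma~\ref{bound}(b) implies $\eps_s\to0$ for $s\to\infty$, and also $\nu_T(\Omega)\to h(y,u)$ for $T\to\infty$. Choosing $A=\Omega$ in \eqref{key} gives $|h(y,u)-\mu(\gamma<s)|\le\eps_s$, and letting $s\to\infty$ proves $\mu(\Omega)=h(y,u)$. In particular, $\mu$ is finite. For $s\ge r$, \eqref{key} now yields
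$$\limsup_{T\to\infty}\sup_{A\in\FF_r}|\nu_T(A)-\mu(A)|\le\eps_s+\mu(\gamma\ge s),$$
and the right-hand side tends to $0$ for $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $u=1$. Under $Q_t$, the event $\{\Gamma_\infty\le1\}$ depends only on the bridge and has probability $q(t)$. Hence \eqref{W} gives
$$\mu=y^+R_{y^+}+\frac12\int_0^\infty q(t)p_t(y)\,Q_t(\,\cdot\mid\Gamma_t\le1)\,\D t.$$
By Proposition~\ref{main}, this measure has mass $h(y,1)$. This says precisely that \eqref{gLaw} is a probability distribution, and the display then identifies $\mu/h(y,1)$ as the law of $X$. As $\p_y(\,\cdot\mid\Gamma_T\le1)=\nu_T/\nu_T(\Omega)$, Proposition~\ref{main} also gives \eqref{TV}.

Finally, let $F:\Omega\to\R$ be bounded and uniformly continuous for the usual metric of locally uniform convergence. Then $F$ is the uniform limit, for $r\to\infty$, of the $\FF_r$-measurable functions $F((B_{\min\{t,r\}})_{t\ge0})$. So \eqref{TV} implies $\E_y[F\mid\Gamma_T\le1]\to\E F(X)$, which is the weak convergence.
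\end{proof}

\section{Proof of the Remaining Result}
\label{Sec6}
The law of $\Gamma$ is a ratio of two masses that we have already found.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We have seen that $X$ has the law $\W(\,\cdot\,,\Gamma_\infty\le1)/h(y,1)$. For $u\in(0,1]$, Proposition~\ref{main} therefore gives
$$\p(\Gamma\le u)=\frac{\W(\Gamma_\infty\le u)}{h(y,1)}=\frac{h(y,u)}{h(y,1)}.$$
The case $u=0$ follows by right-continuity. Inserting \eqref{hCases} produces the two formulas stated in \cite{AS22}.
\end{proof}

\end{document}
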